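\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\sO}{\mathscr O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}

\title{finite covers of affine varieties by complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
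We show that every smooth affine variety of dimension $n$ is the image of a smooth affine complete intersection under a finite flat morphism. The degree can be chosen without prime factors larger than $n+1$, and this bound is optimal. The result is a counterpart for finite covers, valid in all dimensions, of the theorem of Ferrand, Szpiro and Mohan Kumar on affine curves. It has variants for local complete intersections over an arbitrary ring and, at the level of Chern classes, for projective varieties.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}\label{introstci}
Let $k$ be a field and $X$ a closed subscheme of $\bA^m_k$ which is a local complete intersection of pure dimension $n$. We say that an affine $k$-scheme of dimension $n$ is a {\it complete intersection} if its ring has a presentation $k[x_1,\dots,x_{n+c}]/(f_1,\dots,f_c)$ for some $c$. If $X$ is a complete intersection, its virtual tangent bundle satisfies
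\begin{equation}\label{introtrivial}
T_X=n\ \ \ \text{in}\ \ K_0(X).
\end{equation}
This identity fails for most $X$, already for smooth curves. One may hope to restore it by thickening $X$. Recall that $X$ is a {\it set-theoretic complete intersection} if its underlying set is the zero set of $m-n$ polynomials. For curves, the following holds by work of Ferrand and Szpiro when $m=3$, and of Mohan Kumar in general.

\begin{theorem}[\cite{Fe,Sz,MK}]\label{curves}
In the situation of \ref{introstci}, if $n=1$, then $X$ is a set-theoretic complete intersection.
\end{theorem}

\subsection{}\label{question}
Murthy asked whether the same is true in higher dimension. We refer to \cite{Ly} for the history of this question and for partial results, notably in positive characteristic. In characteristic $0$ it is open, as far as we know, even for smooth surfaces.

Suppose that $X$ is smooth and is the support of a complete intersection $X'\subset\bA^m_k$. By formal smoothness, the identity of $X$ extends to a morphism $X'\to X$, which is finite and surjective. A positive answer to Murthy's question would therefore give a positive answer to the following one.
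\begin{itemize}
\item[(Q)] Is every smooth affine variety the image of a complete intersection under a finite morphism?
\end{itemize}
Finiteness is the whole difficulty, since $X$ is Zariski locally a complete intersection. We have not seen (Q) singled out in the literature, and we know of no earlier answer to it in any dimension $n\geq 2$ in characteristic $0$. We answer it affirmatively, with a complete intersection which is moreover smooth.

\subsection{}
Smooth finite covers are a classical means of simplifying a vector bundle. The covers of Bloch and Gieseker \cite{BG} and of Kawamata \cite{Ka} extract roots of line bundles and of divisors. Kresch and Vistoli \cite{KrV} obtain smooth finite covers by slicing a projective fibration with hypersurfaces of large degree, and Gabber, Liu and Lorenzini \cite{GLL} construct such slices over any affine base. Applied to a flag bundle, slicing splits a given vector bundle into line bundles. Related flat morphisms are used by Koll\'ar and Voisin \cite{KoV} to express cycles through divisors.

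These constructions simplify an object {\it pulled back} from $X$. The tangent bundle of the cover is not of this kind. It differs from the pull-back of $T_X$ by a ramification term, so that a cover which removes one characteristic class creates new ones. To answer (Q), one has to make this process stop.

\subsection{}\label{setting}
Let $k$ be an infinite field (for finite fields, see Remark \ref{finitefields}). By a {\it variety} we mean a smooth, quasi-projective and geometrically connected $k$-scheme of dimension $\geq 1$. By a {\it cover} we mean a finite, flat and generically \'etale morphism of varieties $X'\to X$. Vector bundles on $X$ and elements of $K_0(X)$ keep their names after pull-back to $X'$. If $H$ is a line bundle, $\bZ[H^{\pm1}]$ stands for the subring of $K_0$ generated by $H$ and its inverse. We prove that the tangent bundle of a cover can be prescribed at will.

\begin{theorem}\label{main}
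Let $X$ be a variety of dimension $n$ and let $\xi\in K_0(X)$.
\begin{itemize}\itemsep=0.2cm
\item[(i)]
For any ample line bundle $H$ on $X$, there is a cover $X'\to X$, whose degree has no prime factor larger than $n+1$, such that
\begin{equation*}
T_{X'}-\xi\in\bZ[H^{\pm1}]\subset K_0(X').
\end{equation*}
\item[(ii)]
If $X$ is affine and $\xi$ has rank $n$, there is a cover $X'\to X$, whose degree has no prime factor larger than $n+1$, such that $T_{X'}=\xi$ in $K_0(X')$. For $\xi=n$, the smooth variety $X'$ is a complete intersection. If in addition $k$ is algebraically closed, its tangent bundle is trivial.
\end{itemize}
\end{theorem}

None of the primes allowed in Theorem \ref{main} can be omitted.

\begin{theorem}\label{sharp}
Let $n\geq1$ and let $p\leq n+1$ be a prime number. There are a field $k$ of characteristic $0$ and an affine variety $X$ of dimension $n$ over $k$ such that $p$ divides the degree of every cover of $X$ by a complete intersection. If $p\leq n$, one can take $k=\bC$.
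\end{theorem}

If smoothness of the cover is not required, the base can be any ring, and $X$ can be any local complete intersection.

\begin{theorem}\label{anyring}
Let $A$ be a commutative ring and $B$ a flat $A$-algebra of finite presentation whose fibers are local complete intersections of pure dimension $n$. Then there is a $B$-algebra $B'$, finite and locally free of positive rank, which has a presentation
\begin{equation*}
B'\cong A[x_1,\dots,x_{n+c}]/(f_1,\dots,f_c).
\end{equation*}
\end{theorem}

\begin{remark}
Two kinds of covers enter the proof of Theorem \ref{main}:
\begin{itemize}
\item[a)]
slices of projective bundles, constructed as in \cite{KrV};
\item[b)]
covers defined by a monic equation of degree $\beta$ in the total space of a line bundle $M$, which add $M-M^\beta$ to the tangent bundle.
\end{itemize}
The covers in b) are reduced versions of Ferrand's doubling \cite{Fe}. The classes $M-M^\beta$ are those which appear, for line bundles, in the Adams conjecture \cite{Ad} (see \cite{AERY} for its motivic form, which concerns Thom spectra). By b), these classes can be added but not subtracted, and the second Chern character of each of them is a negative multiple of a square. The new point is a way around this sign. We use a) to split not only the tangent bundle but also a complement of it in a trivial bundle. All symmetric functions of the resulting line bundles are then integers. Hence the opposite of $M-M^\beta$ is the sum of its other conjugates under the symmetric group (Proposition \ref{group}). The ramification terms created by a) involve the same line bundles, so that one application of b) cancels everything.

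Theorem \ref{sharp} relies on Brosnan's Steenrod operations \cite{Br}, used as in the degree formulas of Rost and Merkurjev \cite{Me}, and on Koll\'ar's degeneration argument for curves on hypersurfaces \cite{Ko}.
\end{remark}

\subsection{}
By Theorem \ref{main}(ii) and the projection formula, after inverting $(n+1)!$, the Chow groups of an affine variety of dimension $n$ are direct summands of those of a smooth complete intersection of the same dimension. The same goes for its cohomology, with or without compact supports. For projective varieties, the Lefschetz hyperplane theorem rules out such a statement. Nevertheless, in characteristic $0$, every projective variety has a cover whose Chern classes are given by the formula for a complete intersection (Corollary \ref{projective}).

We do not answer Murthy's question itself, because the covers in a) are not thickenings. Nor do we decide whether the prime $n+1$ is needed over an algebraically closed field.

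\section{Notation}

\subsection{}
The field $k$ is infinite, and $\bar k$ is an algebraic closure of $k$. The words {\it variety} and {\it cover} have the meaning given in \ref{setting}. A composition of covers is a cover. A property holds for a {\it general} element of a finite dimensional $k$-vector space $V$ if it holds on a dense open subset of $V\otimes_k\bar k$. Such a subset contains elements of $V$.

\subsection{}\label{ample}
A line bundle on a variety $X$ is {\it very ample} if it is the pull-back of $\sO(1)$ by an immersion $X\to\bP^m_k$. If $H$ is ample and $L$ is any line bundle, then $L\otimes H^a$ is very ample for all large $a$. An ample line bundle remains ample on any cover. If $X$ is affine, then $\sO_X$ is ample.

\subsection{}
For a scheme $X$, we write $K_0(X)$ for the Grothendieck ring of vector bundles, and we use the same letter for a vector bundle and for its class. The projective bundle $\bP(G)$ parametrizes the invertible quotients of $G$. By the Euler sequence, its relative tangent bundle has class
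\begin{equation}\label{euler}
T_{\bP(G)/X}=G^\vee\cdot\sO(1)-1.
\end{equation}

\subsection{}\label{virtual}
A morphism $X\to S$ is {\it syntomic} if it is flat and of finite presentation, and if its fibers are local complete intersections. Suppose moreover that $X$ is closed in a smooth $S$-scheme $P$. The immersion is then regular. If $N_{X/P}$ is its normal bundle, the class
\begin{equation*}
T_{X/S}=T_{P/S}|_X-N_{X/P}\in K_0(X)
\end{equation*}
does not depend on $P$, and it is additive under composition \cite[VIII, \S2]{SGA6}. We drop $S$ from the notation when $S=\Spec(k)$.

\subsection{}
Let $X$ be a variety and $i\geq1$. We write $s_i\colon K_0(X)\to\CH^i(X)$ for the additive characteristic class such that $s_i(L)=c_1(L)^i$ for every line bundle $L$. It vanishes on trivial bundles. For the formal properties of Chow groups, we refer to \cite{Fu}.

\section{Preliminaries in geometry}

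\begin{theorem}[{\cite[I, 6.11]{Jo}}]\label{bertini}
Let $Z$ be a $\bar k$-scheme of finite type, $u\colon Z\to\bP^m_{\bar k}$ a morphism and $d\geq1$. Let $F$ be a general form of degree $d$ and $Z_F$ the inverse image of the hypersurface $F=0$.
\begin{itemize}\itemsep=0.2cm
\item[(1)]
If $Z$ is smooth, and if $u$ is an immersion or $k$ has characteristic $0$, then $Z_F$ is a smooth divisor of $Z$.
\item[(2)]
If $Z$ is irreducible and $\dim\overline{u(Z)}\geq2$, then $Z_F$ is irreducible.
\end{itemize}
\end{theorem}

The reference treats hyperplanes, to which one reduces by a Veronese embedding.

\begin{proposition}[cf. \cite{KrV}]\label{slice}
Let $X$ be a variety of dimension $n$, $H$ an ample line bundle, $G$ a vector bundle of rank $r\geq2$ and $d\geq n$ an integer. There are an integer $a$, a cover $X'\to X$ of degree $d^{r-1}$ and an invertible quotient $G\to L$ on $X'$ such that
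\begin{equation}\label{sliceformula}
T_{X'}=T_X+G^\vee L-1-(r-1)L^dH^{ad}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $a$ such that $\sO(1)\otimes H^a$ is very ample on $P=\bP(G)$, and let $P\to\bP^m_k$ be a corresponding immersion. Let $V$ be the space of forms of degree $d$ on $\bP^m_k$, and fix $x_0\in X(\bar k)$. By descending induction on $s=r-1,\dots,0$, we construct closed subschemes $Z_s\subset P$ such that
\begin{itemize}
\item[(1)] $Z_s$ is a variety of dimension $n+s$;
\item[(2)] all fibers of $Z_s\to X$ are non-empty and of pure dimension $s$;
\item[(3)] the fiber at $x_0$ is smooth.
\end{itemize}
We start with $Z_{r-1}=P$. Suppose that $Z_s$ is given, with $s\geq1$. Let $W\subset X\times V$ be the set of pairs $(x,F)$ such that $F$ vanishes on an irreducible component of the geometric fiber $(Z_s)_x$. Since $Z_s\to X$ is proper, $W$ is closed, by semi-continuity of the dimension of fibers. Each component of $(Z_s)_x$ is infinite, and any $d+1$ distinct points impose independent conditions on $V$. Thus each geometric fiber of $W\to X$ is a finite union of linear subspaces of codimension $\geq d+1$, and
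\begin{equation*}
\dim W\leq n+\dim V-(d+1)<\dim V.
\end{equation*}
For a general $F\in V$, the zero scheme $Z_{s-1}$ of $F$ in $Z_s$ therefore has fibers of pure dimension $s-1$. They are non-empty, because those of $Z_s$ are projective of positive dimension. Conditions (1) and (3) follow from Theorem \ref{bertini}, as $n+s\geq2$.

Put $X'=Z_0$ and $L=\sO(1)|_{X'}$. The morphism $X'\to X$ is proper and quasi-finite, hence finite. It is flat, because both schemes are smooth of dimension $n$. It is \'etale above $x_0$, and its degree is $d^{r-1}$ by B\'ezout's theorem. The normal bundle of $X'$ in $P$ has class $(r-1)L^dH^{ad}$. Together with \eqref{euler}, this gives \eqref{sliceformula}.
\end{proof}

\begin{proposition}\label{monic}
Let $X$ be a variety, $M_1,\dots,M_s$ very ample line bundles on $X$ and $\beta_1,\dots,\beta_s$ positive integers. There is a cover $X'\to X$ of degree $\beta_1\cdots\beta_s$ such that
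\begin{equation}\label{monicformula}
T_{X'}=T_X+\sum_{j=1}^s\bigl(M_j-M_j^{\beta_j}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $n=\dim X$. For each $j$, choose an immersion $X\to\bP^{m_j}_k$ defining $M_j$. The projection $\bP^{m_j+1}_k-\{v_j\}\to\bP^{m_j}_k$ from a rational point $v_j$ is the total space of $\sO(1)$. Hence the total space $Y_j$ of $M_j$ is immersed in $\bP^{m_j+1}_k$. Let $V_j$ be the space of forms of degree $\beta_j$ on $\bP^{m_j+1}_k$. If $F_j\in V_j$ does not vanish at $v_j$, its zero scheme $Z_j\subset Y_j$ is defined, locally on $X$, by a monic polynomial of degree $\beta_j$ in a fiber coordinate $z_j$. We put
\begin{equation*}
X'=Z_1\times_X\dots\times_XZ_s\ \subset\ Y=Y_1\times_X\dots\times_XY_s.
\end{equation*}
This scheme is finite and flat of degree $\beta_1\cdots\beta_s$ over $X$. We show that it is a cover for a general element $(F_j)$ of $V=\prod_jV_j$. We may assume that $k=\bar k$.

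Let $y=(y_j)$ be a closed point of $Y$ above $x\in X$. In local trivializations, let $c_j$ be the value of $F_j$ at $y_j$ and $a_j+b_j\,dz_j$ its differential, where $a_j\in T^*_xX$ and $b_j\in k$. Since each $Y_j$ is immersed in $\bP^{m_j+1}_k$, the linear map
\begin{equation*}
V\to(k\oplus T^*_xX\oplus k)^s,\ \ \ (F_j)\mapsto(c_j,a_j,b_j)
\end{equation*}
is surjective. Suppose that $y$ is a singular point of $X'$. Then all $c_j$ vanish and the covectors $a_j+b_j\,dz_j$ satisfy a non-trivial linear relation. If $J$ is the support of this relation, then $b_j=0$ for $j\in J$ and the family $(a_j)_{j\in J}$ is linearly dependent. For a fixed $J$, these conditions define a subset of $V$ of codimension
\begin{equation*}
s+|J|+\max(0,n-|J|+1)\geq s+n+1>\dim Y.
\end{equation*}
It follows that, for a general $(F_j)$, the scheme $X'$ is smooth.

Next we show, by induction on $j$, that $X_j=Z_1\times_X\dots\times_XZ_j$ is irreducible for a general $(F_1,\dots,F_j)$. Put $X_0=X$. If $X_{j-1}$ is irreducible, so is $X_{j-1}\times_XY_j$, and its image in $\bP^{m_j+1}_k$ has dimension $n+1\geq2$. By Theorem \ref{bertini}(2), $X_j$ is irreducible for a general $F_j$. The set of tuples for which $X_j$ is irreducible is therefore dense. Being constructible \cite[9.7.7]{EGA4}, it contains a dense open subset.

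Above a fixed point of $X$, each $F_j$ restricts to a general polynomial of degree $\beta_j$ in $z_j$, which is separable. Hence $X'\to X$ is generically \'etale. Finally, we have $T_Y=T_X+\sum_jM_j$, and the normal bundle of $X'$ in $Y$ is $\bigoplus_jM_j^{\beta_j}$. This gives \eqref{monicformula}.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.1]{GLL}}]\label{gll}
Let $X$ be an affine scheme, $Z\to X$ a projective morphism of finite presentation and $\sO(1)$ a relatively very ample line bundle on $Z$. For some $d\geq1$, there is a section of $\sO(d)$ whose zero locus contains no irreducible component of positive dimension of any fiber of $Z\to X$.
\end{theorem}

The following converse to \eqref{introtrivial} is well known.

\begin{lemma}\label{ci}
Let $S=\Spec(A)$ and let $X=\Spec(B)$ be syntomic over $S$, with $T_{X/S}=n$ in $K_0(X)$. Then $B\cong A[x_1,\dots,x_{n+c}]/(f_1,\dots,f_c)$ for some $c$ and some polynomials $f_i$.
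\end{lemma}

\begin{proof}
Write $B=R/I$, where $R$ is a polynomial ring in $m$ variables over $A$ and $I$ is finitely generated. The projective $B$-module $I/I^2$ has class $m-n$ in $K_0(X)$, so it is stably free. Adding a variable which maps to $0$ in $B$ adds a free summand to $I/I^2$. We may thus assume that $I/I^2$ is free, and we lift a basis to $f_1,\dots,f_{m-n}\in I$. By Nakayama's lemma, there is $g\in1+I$ such that $gI\subset(f_1,\dots,f_{m-n})$. Then
\begin{equation*}
R[y]/(f_1,\dots,f_{m-n},gy-1)=(R/I)[g^{-1}]=B.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}[cf. \cite{Ko}]\label{kollar}
Let $p$ be a prime number. There is a hypersurface $Z\subset\bP^p_\bC$ such that the degree of every curve contained in $Z$ is divisible by $p$.
\end{lemma}

\begin{proof}
We recall Koll\'ar's argument. Let $u\colon\bP^{p-1}_\bC\to\bP^p_\bC$ be the finite morphism given by $p+1$ general forms of degree $p$. Any $p$ distinct points of $\bP^{p-1}_\bC$ impose independent conditions on forms of degree $p$. Requiring that they have the same image is thus a condition of codimension $p(p-1)$ on $u$. This is also the dimension of the space of $p$-tuples of points. Hence only finitely many fibers of $u$ have $p$ points or more.

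Let $Z_0=u_*[\bP^{p-1}_\bC]$, an effective divisor of degree $p^{p-1}$. An integral curve $C$ in the support of $Z_0$ is the image of an integral curve $C'\subset\bP^{p-1}_\bC$, and the degree $\delta$ of $C'\to C$ is less than $p$. Since $\delta\deg C=p\deg C'$, the prime $p$ divides $\deg C$.

For each $e\geq1$, the divisors of degree $p^{p-1}$ whose support contains an effective $1$-cycle of degree $e$ form a closed set, because Chow varieties are proper. When $p\nmid e$, this set does not contain $Z_0$. As $\bC$ is uncountable, we can choose $Z$ outside all these sets.
\end{proof}

\section{Complements on $K$-theory and characteristic classes}

\subsection{}\label{nilpotence}
If $L$ is a line bundle on a variety $X$ of dimension $n$, then
\begin{equation}\label{nilp}
(1-L)^{n+1}=0\ \ \ \text{in}\ \ K_0(X)
\end{equation}
by \cite[V, \S3]{FL}. We shall combine this with the polynomial identity
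\begin{equation}\label{binomial}
1-u=(1-u)^\nu+\sum_{\beta=2}^\nu(-1)^\beta\binom\nu\beta(u-u^\beta)\ \ \ \ (\nu\geq2),
\end{equation}
which follows from the binomial formula and from $\sum_{\beta=2}^\nu(-1)^\beta\binom\nu\beta=\nu-1$.

\subsection{}\label{flagsetting}
Let $X$ be a scheme and $H$ a line bundle on $X$. Suppose that the trivial bundle $\sO_X^N$ has a filtration by subbundles whose graded pieces are line bundles $L_1,\dots,L_N$. Let $\Gamma$ be the free abelian group, written multiplicatively, on symbols $t_1,\dots,t_N,h$. The symmetric group $\fS_N$ acts on $\Gamma$ by permuting the $t_i$ and fixing $h$. Sending $t_i$ to $L_i$ and $h$ to $H$, we attach a line bundle $\varphi(\mu)$ to each $\mu\in\Gamma$, and we get a ring homomorphism
\begin{equation*}
\varphi\colon\bZ[\Gamma]\to K_0(X).
\end{equation*}
The group $\fS_N$ is not assumed to act on $X$ or on $K_0(X)$.

\begin{lemma}\label{symmetric}
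In the situation of \ref{flagsetting}, $\varphi$ maps $\bZ[\Gamma]^{\fS_N}$ into $\bZ[H^{\pm1}]$.
\end{lemma}

\begin{proof}
The ring of invariants is generated by $h^{\pm1}$, the elementary symmetric polynomials $e_1,\dots,e_N$ of the $t_i$, and $e_N^{-1}$. The element $\varphi(e_i)$ is the class of $\bigwedge^i\sO_X^N$, which is the integer $\binom Ni$. In particular $\varphi(e_N)=1$.
\end{proof}

\begin{proposition}\label{group}
In the situation of \ref{flagsetting}, let $\nu\geq2$ be an integer and $\Gamma^+$ an $\fS_N$-stable subset of $\Gamma$. Assume that, for every $\mu\in\Gamma$,
\begin{itemize}\itemsep=0.2cm
\item[(1)] $(1-\varphi(\mu))^\nu=0$;
\item[(2)] $\mu h^a\in\Gamma^+$ for all large $a$.
\end{itemize}
Then, for every $\alpha$ in the image of $\varphi$, there are $\mu_1,\dots,\mu_s\in\Gamma^+$ and integers $\beta_1,\dots,\beta_s$ with $2\leq\beta_j\leq\nu$ such that
\begin{equation*}
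\alpha+\sum_{j=1}^s\varphi\bigl(\mu_j-\mu_j^{\beta_j}\bigr)\in\bZ[H^{\pm1}].
\end{equation*}
\end{proposition}

\begin{proof}
Let $\Sigma\subset K_0(X)$ be the additive monoid generated by $\bZ[H^{\pm1}]$ and by the elements $\varphi(\mu-\mu^\beta)$ with $\mu\in\Gamma^+$ and $2\leq\beta\leq\nu$. We have to show that $-\alpha\in\Sigma$. We prove that $\Sigma$ is the whole image of $\varphi$.

First, $\Sigma$ is a group. Indeed, for $\mu\in\Gamma^+$ we have
\begin{equation*}
-\varphi(\mu-\mu^\beta)=\sum_{\sigma\in\fS_N,\ \sigma\neq1}\varphi\bigl(\sigma\mu-(\sigma\mu)^\beta\bigr)-\varphi\Bigl(\sum_{\sigma\in\fS_N}\sigma(\mu-\mu^\beta)\Bigr).
\end{equation*}
The first sum lies in $\Sigma$ because $\Gamma^+$ is stable under $\fS_N$. The last term lies in $\bZ[H^{\pm1}]$ by Lemma \ref{symmetric}.

Next, let $\mu\in\Gamma^+$. By \eqref{binomial} for $u=\varphi(\mu)$ and by (1), we have $1-\varphi(\mu)\in\Sigma$. Hence $\varphi(\mu)\in\Sigma$.

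Finally, let $\mu\in\Gamma$ be arbitrary. By (2), there is $a\geq1$ such that $\mu h^{ai}\in\Gamma^+$ for all $i\geq1$. By (1), we have $\varphi(\mu)(1-H^a)^\nu=0$. This expresses $\varphi(\mu)$ as an integral linear combination of the $\varphi(\mu h^{ai})$ with $1\leq i\leq\nu$, which lie in $\Sigma$. Hence $\varphi(\mu)\in\Sigma$.
\end{proof}

\begin{theorem}[\cite{Br}]\label{steenrod}
Let $p$ be a prime number invertible in $k$. For quasi-projective $k$-schemes $X$, there are additive operations
\begin{equation*}
S_1\colon\CH_i(X)/p\to\CH_{i-p+1}(X)/p
\end{equation*}
which commute with push-forward by projective morphisms and satisfy $S_1[X]=-s_{p-1}(T_X)\cap[X]$ when $X$ is smooth.
\end{theorem}

\begin{corollary}\label{obstruction}
Let $p$ be a prime number invertible in $k$ and $X$ a variety such that $s_{p-1}(T_X)\neq0$ in $\CH^{p-1}(X)/p$. If $f\colon X'\to X$ is a cover and $X'$ is a complete intersection, then $p$ divides $\deg f$.
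\end{corollary}

\begin{proof}
By \eqref{introtrivial}, we have $S_1[X']=0$. Therefore
\begin{equation*}
\deg f\cdot S_1[X]=S_1f_*[X']=f_*S_1[X']=0,
\end{equation*}
whereas $S_1[X]\neq0$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{}
We first pass to a cover on which the situation of \ref{flagsetting} holds, in such a way that the ramification brings in no line bundles other than $H$ and the $L_i$. Theorems \ref{main} and \ref{anyring} then follow from Proposition \ref{group}.

\begin{proposition}\label{split}
Let $X$ be a variety, $H$ an ample line bundle and $\xi\in K_0(X)$. There are a cover $X_1\to X$ whose degree is a power of $2$, an integer $N$ and a filtration of $\sO_{X_1}^N$ as in \ref{flagsetting}, such that $T_{X_1}-\xi$ lies in the image of $\varphi$.
\end{proposition}

\begin{proof}
Write $T_X-\xi=E_1-E_2$, where $E_1$ and $E_2$ are vector bundles. Since $H$ is ample, there is a surjection $(H^{-b})^{\oplus m}\to E_2$ for suitable $b$ and $m$. Let $E$ be the direct sum of its kernel and $E_1$. Then
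\begin{equation}\label{split1}
T_X-\xi=E-mH^{-b}.
\end{equation}
Choose an integer $c$ and an exact sequence of vector bundles
\begin{equation}\label{split2}
0\to E'\to\sO_X^N\to E\otimes H^c\to0,
\end{equation}
which we view as a filtration of $\sO_X^N$. Fix a power $d$ of $2$ with $d\geq\dim X$.

Suppose that, on a cover $Y$ of $X$, we have a filtration of $\sO_Y^N$ by subbundles which refines \eqref{split2} and has a graded piece $G$ of rank $r\geq2$. Proposition \ref{slice} gives a cover $Y'\to Y$ of degree $d^{r-1}$ and an invertible quotient $G\to L$ on $Y'$, with
\begin{equation}\label{split3}
T_{Y'}-T_Y=G^\vee L-1-(r-1)L^dH^{ad}.
\end{equation}
We refine the filtration on $Y'$ by the kernel of $G\to L$. Starting from $Y=X$, we reach after finitely many steps a cover $X_1$ on which all non-zero graded pieces are line bundles $L_1,\dots,L_N$.

On $X_1$, each line bundle $L$ met along the way is one of the $L_i$, and the class of each $G$ is a sum of some of the $L_i$. Hence the pull-back of each class \eqref{split3} lies in the image of $\varphi$, and so does their sum $T_{X_1}-T_X$. The class $EH^c$ is also a sum of some of the $L_i$. We conclude by \eqref{split1}.
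\end{proof}

\subsection{}{\bf Proof of Theorem \ref{main}.}

Step 1. Let $H$ be an ample line bundle on $X$, and let $X_1$ and $\varphi$ be given by Proposition \ref{split}. Let $\Gamma^+$ be the set of $\mu\in\Gamma$ such that the line bundle $\varphi(\sigma\mu)$ is very ample on $X_1$ for every $\sigma\in\fS_N$. By \eqref{nilp} and \ref{ample}, the hypotheses of Proposition \ref{group} hold with $\nu=n+1$. We apply it to $\alpha=T_{X_1}-\xi$. This yields very ample line bundles $M_1,\dots,M_s$ on $X_1$ and integers $2\leq\beta_j\leq n+1$ such that
\begin{equation}\label{cancel}
T_{X_1}-\xi+\sum_{j=1}^s\bigl(M_j-M_j^{\beta_j}\bigr)\in\bZ[H^{\pm1}].
\end{equation}

Step 2. Let $X'\to X_1$ be the cover attached to the $M_j$ and the $\beta_j$ by Proposition \ref{monic}. By \eqref{monicformula} and \eqref{cancel}, we have $T_{X'}-\xi\in\bZ[H^{\pm1}]$. The degree of $X'\to X$ is the product of $\beta_1\cdots\beta_s$ and a power of $2$. Since $2\leq n+1$, this proves (i).

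Step 3. Assume that $X$ is affine and that $\xi$ has rank $n$. We apply (i) with $H=\sO_X$. The class $T_{X'}-\xi$ is then an integer, and it vanishes because its rank is $0$. If $\xi=n$, then $X'$ is a complete intersection by Lemma \ref{ci}. By Suslin's cancellation theorem \cite{Su}, two vector bundles of rank $n$ on an affine variety of dimension $n$ over an algebraically closed field are isomorphic as soon as they are stably isomorphic. This gives the last assertion of (ii).
\hfill$\Box$

\begin{remark}\label{finitefields}
Let $X$ be a smooth, affine and geometrically connected scheme of dimension $n\geq1$ over a finite field $k_0$. Let $k$ be the union of the extensions of $k_0$ whose degree is a power of $2$. The cover of $X_k$ given by Theorem \ref{main}(ii) for $\xi=n$ descends, together with a stable trivialization of its tangent bundle, to a finite subextension $k_1$. Composing with $X_{k_1}\to X$, we get a finite flat morphism $X'\to X$ whose degree has no prime factor larger than $n+1$. The scheme $X'$ is smooth and connected, and it is a complete intersection over $k_0$ by Lemma \ref{ci}.
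\end{remark}

\subsection{}{\bf Proof of Theorem \ref{anyring}.}
Put $S=\Spec(A)$, $X=\Spec(B)$ and $H=\sO_X$.

Step 1. Let $Y$ be an affine scheme and $G$ a vector bundle of constant rank $r\geq2$ on $Y$. We cut $\bP(G)$ successively by $r-1$ sections of $\sO(d_1),\dots,\sO(d_{r-1})$ given by Theorem \ref{gll}. At each stage the fibers are complete intersections of positive dimension in $\bP^{r-1}$, so they have no embedded points. The next section is thus a non-zero divisor on every fiber, and it defines an effective Cartier divisor which is flat over $Y$ \cite[11.3.8]{EGA4}. We end with a syntomic morphism $Y'\to Y$, finite and locally free of rank $d_1\cdots d_{r-1}$, and with an invertible quotient $G\to L$ on $Y'$ such that
\begin{equation}\label{anyring1}
T_{Y'/Y}=G^\vee L-1-\sum_{i=1}^{r-1}L^{d_i}.
\end{equation}

Step 2. Since $X$ is affine, we can write $T_{X/S}=E-m$, where $m$ is an integer and $E$ is a direct summand of constant rank of some $\sO_X^N$. We refine the resulting filtration of $\sO_X^N$ as in the proof of Proposition \ref{split}, with \eqref{anyring1} in place of \eqref{split3}. We get a syntomic morphism $X_1\to X$, finite and locally free of positive rank, and a filtration of $\sO_{X_1}^N$ as in \ref{flagsetting}. By the additivity recalled in \ref{virtual}, the class $T_{X_1/S}$ lies in the image of $\varphi$.

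Step 3. The filtration splits, because $X_1$ is affine. Thus each $L_i$ is a quotient of $\sO_{X_1}^N$. The Koszul complex of the surjection $(L_i^{-1})^{\oplus N}\to\sO_{X_1}$ is exact, whence $(1-L_i^{-1})^N=0$. The ideal of $K_0(X_1)$ generated by the $1-L_i$ is therefore nilpotent, and it contains $1-\varphi(\mu)$ for every $\mu\in\Gamma$. So Proposition \ref{group} applies with $\Gamma^+=\Gamma$ and $\nu$ large. It gives line bundles $M_j$ on $X_1$ and integers $\beta_j\geq2$ such that $T_{X_1/S}+\sum_j(M_j-M_j^{\beta_j})$ is an integer. Comparing ranks, this integer is $n$.

Step 4. On the total space of $\bigoplus_jM_j$, let $z_j$ be the tautological section of $M_j$, and let $X'$ be the closed subscheme defined by the equations $z_j^{\beta_j}=0$. It is syntomic, finite and locally free of rank $\prod_j\beta_j$ over $X_1$, and $T_{X'/X_1}=\sum_j(M_j-M_j^{\beta_j})$. Hence $T_{X'/S}=n$. By Lemma \ref{ci}, the ring $B'$ of $X'$ has the required presentation.
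\hfill$\Box$

\subsection{}{\bf Proof of Theorem \ref{sharp}.}
By Corollary \ref{obstruction}, it suffices to find an affine variety $X$ of dimension $n$ such that $s_{p-1}(T_X)\neq0$ in $\CH^{p-1}(X)/p$.

Step I. Assume that $p\leq n$. By homotopy invariance of Chow groups, the desired property is preserved under products with an affine space. We may therefore assume that $n=p$. Let $Z$ be as in Lemma \ref{kollar} and put $X=\bP^p_\bC-Z$. By the localization sequence, the degree of $1$-cycles induces a homomorphism $\CH_1(X)\to\bZ/p\bZ$. The class $s_{p-1}(T_X)$ is $p+1$ times the class of a line, so its image is $1$.

Step II. Assume that $p=n+1$. Let $D$ be a central division algebra of degree $p$ over $\mathbb Q$ and $Y$ its Severi--Brauer variety, which has dimension $n$. The line bundle $\omega_Y^{-1}$ is very ample. Let $V$ be the affine space attached to $H^0(Y,\omega_Y^{-p})$ and $k$ its function field. Let $\mathscr Z\subset Y\times V$ be the universal divisor and $Z\subset Y_k$ its generic fiber over $V$. Then $X=Y_k-Z$ is an affine variety over $k$. Since $k$ is purely transcendental over $\mathbb Q$, the algebra $D\otimes_{\mathbb Q}k$ is a division algebra. Hence all closed points of $Y_k$ have degree divisible by $p$.

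The projection $\mathscr Z\to Y$ is a vector bundle, so that the pull-back $\CH^*(Y)\to\CH^*(\mathscr Z)$ is bijective. The restriction $\CH^*(\mathscr Z)\to\CH^*(Z)$ is surjective. Every $0$-cycle on $Z$ is thus rationally equivalent to the intersection of $Z$ with a $1$-cycle $\gamma$ coming from $Y$. Its degree is
\begin{equation*}
p\cdot\deg\bigl(c_1(\omega_Y^{-1})\cap\gamma\bigr),
\end{equation*}
which is divisible by $p^2$. By the localization sequence, $\frac1p\deg$ induces a homomorphism $\CH_0(X)\to\bZ/p\bZ$. The degree of $s_{p-1}(T_Y)$ can be computed on $\bP^{p-1}_{\bar k}$, where it equals $p$. The image of $s_{p-1}(T_X)$ is therefore $1$.
\hfill$\Box$

\begin{corollary}\label{projective}
Assume that $k$ has characteristic $0$. Let $X$ be a projective variety of dimension $n$, $H$ an ample and globally generated line bundle, and $\eta=c_1(H)$. There are a cover $X'\to X$ and integers $d_1,\dots,d_c$ with $2\leq d_j\leq n+1$ such that
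\begin{equation*}
T_{X'}=(n+c+1)H-1-\sum_{j=1}^cH^{d_j}\ \ \ \text{in}\ \ K_0(X').
\end{equation*}
In particular, the total Chern class of $X'$ in $\CH^*(X')$ is
\begin{equation*}
(1+\eta)^{n+c+1}\prod_{j=1}^c(1+d_j\eta)^{-1}.
\end{equation*}
\end{corollary}

\begin{proof}
By Theorem \ref{main}(i) for $\xi=0$, we may assume that $T_X\in\bZ[H^{\pm1}]$. By \eqref{nilp}, this ring is spanned by $1,H,\dots,H^n$. Its elements of rank $0$ are therefore spanned by $1-H$ and by the $H-H^\beta$ with $2\leq\beta\leq n$. Using \eqref{nilp} and \eqref{binomial} to eliminate $1-H$, we find integers $c_\beta$ such that
\begin{equation}\label{projective1}
T_X=(n+1)H-1+\sum_{\beta=2}^{n+1}c_\beta(H-H^\beta).
\end{equation}
The sections of $H$ define a finite morphism $X\to\bP^m_k$. As in the proof of Proposition \ref{monic}, they give a quasi-finite morphism from the total space of $H$ to the complement of a point in $\bP^{m+1}_k$. Since $k$ has characteristic $0$, Theorem \ref{bertini} shows that the inverse image of a general hypersurface of degree $\beta$ is a variety. It is a cover of $X$ of degree $\beta$, and its tangent bundle has class $T_X+H-H^\beta$. Passing to this cover increases $c_\beta$ by $1$ in \eqref{projective1}, and $H$ stays ample and globally generated. After finitely many such steps, all the $c_\beta$ are non-negative. We then let $d_1,\dots,d_c$ be the list in which each $\beta$ occurs $c_\beta$ times.
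\end{proof}

\end{document}
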